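\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypo}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\da}{\partial_a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bmax}{\beta_{\max}}
\newcommand{\zmin}{\zeta_{\min}}
\newcommand{\zmax}{\zeta_{\max}}

\title{A short path from delayed constrained minimization\\
to the harmonic map heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

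\begin{document}
\maketitle

\begin{abstract}
We consider a model of cell adhesion in which a sphere-valued map on an interval
minimizes, at each time, the Dirichlet energy plus the elastic energy of bonds
that tie it to its past positions. Mili\v si\'c proved that, as the bond lifetime
$\e$ tends to zero, this map converges to a harmonic map heat flow with variable
friction. We give a short and self-contained proof of his theorem, including
well-posedness for fixed small $\e$. An exact expansion shows that the energy
grows quadratically away from its minimizer. The resulting stability inequality
yields existence, uniqueness and compactness in time. The delay term then
converges by a weak--strong product argument. The age variable is not
discretized, the bond density is never estimated in $BV$, and no initial layer is
constructed.
\end{abstract}

\section{Introduction}

A crawling cell grips its substrate through protein bonds that form and break
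quickly. In the Filament Based Lamellipodium Model \cite{OSS}, these bonds first
produce a memory term, which is then replaced by a friction term in the limit of
short lifetimes. Mili\v si\'c and Oelz justified this limit for a single binding
site \cite{MO11,MO15} and for a linear equation with diffusion \cite{MO18}.
Mili\v si\'c \cite{Mi} treated the nonconvex problem in which the unknown is
constrained to a sphere. Later works deal with nonlinear bonds \cite{MSc}, a
penalized fourth order equation \cite{MSo} and non-overlapping constraints
\cite{BM}. To our knowledge, \cite{Mi} contains the only proof so far for the
sphere constraint. Our aim is to give a simpler one.

Let $\om:=(0,1)$, $T>0$ and
$\cA:=\{w\in H^1(\om;\R^d):|w|=1\}$. The position $z_\e$ is equal to a given past
$z_p$ for $t<0$. For $t\ge0$ it satisfies
\begin{equation}\label{eq.min}
z_\e(t)\in\operatorname*{arg\,min}_{w\in\cA}\left\{
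\frac12\int_\om|\dx w|^2dx+\frac1{2\e}\int_\om\int_0^\infty
\rho_\e(x,a,t)\,|w(x)-z_\e(x,t-\e a)|^2\,da\,dx\right\}.
\end{equation}
(The energy displayed in the introduction of \cite{Mi} has a second factor $1/\e$.
We use the scaling of the scheme and of the Euler--Lagrange equation studied
there.) The density $\rho_\e$ of bonds of age $a$ solves
\begin{equation}\label{eq.rho}
\left\{\begin{aligned}
&\e\dt\rho_\e+\da\rho_\e+\zeta_\e\rho_\e=0,\qquad \rho_\e(x,a,0)=\rho_I(x,a),\\
&\rho_\e(x,0,t)=\beta_\e(x,t)\,(1-\mu_\e(x,t)),\qquad
\mu_\e:=\textstyle\int_0^\infty\rho_\e\,da .
\end{aligned}\right.
\end{equation}
In terms of the elongation $u_\e(x,a,t):=(z_\e(x,t)-z_\e(x,t-\e a))/\e$, the
Euler--Lagrange equation of \eqref{eq.min} is
\begin{equation}\label{eq.EL}
\cL_\e-\partial_{xx}z_\e+\lambda_\e z_\e=0,\qquad |z_\e|=1,\qquad
\dx z_\e|_{\partial\om}=0,\qquad \cL_\e:=\int_0^\infty\rho_\e u_\e\,da .
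\end{equation}
The main result of \cite{Mi} consists of the following statements.
\begin{itemize}
\item For small $\e$, problem \eqref{eq.EL} has a unique solution whose multiplier
obeys a bound in $L^\infty_tL^1_x$ independent of $\e$ (Theorem~\ref{thm.eps}
below).
\item As $\e\to0$, $(1+a)\rho_\e\to(1+a)\rho_0$ in $L^1_{a,t}L^\infty_x$
(Theorem~\ref{thm.rho}; this part goes back to \cite{MO11,MO18}), where
\begin{equation}\label{eq.rho0}
\da\rho_0+\zeta_0\rho_0=0,\qquad \rho_0(x,0,t)=\beta_0(1-\mu_0),\qquad
\mu_0:=\textstyle\int_0^\infty\rho_0\,da.
\end{equation}
\item As $\e\to0$, $z_\e$ converges uniformly to the unique weak solution of
\begin{equation}\label{eq.hmf}
\left\{\begin{aligned}
&\mu_{1,0}\,\dt z_0-\partial_{xx}z_0-|\dx z_0|^2z_0=0,\qquad |z_0|=1,\\
&\dx z_0|_{\partial\om}=0,\qquad z_0(0)=z_p(0),
\end{aligned}\right.
\end{equation}
where $\mu_{1,0}:=\int_0^\infty a\rho_0\,da$ (Theorem~\ref{thm.main}).
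\end{itemize}

In \cite{Mi}, both time and age are discretized, and the convergence of an upwind
scheme for $\rho_\e$ is proved by Banach-valued $BV$ estimates. The delay is then
transposed onto $\rho_\e$ and the test function. This requires the limit of
$\dt\rho_\e$ as a measure, and hence a study of its initial layer. We avoid these
steps by means of three observations.
\begin{enumerate}
\item If the exact density is kept and only the position is frozen between time
steps, then new bonds carry no energy. The dissipation inequality follows at once
(Lemma~\ref{lem.nrj}).
\item The energy grows quadratically away from its minimizer, which gives a
stability inequality (Proposition~\ref{prop.stab}). This one inequality proves
the convergence of the scheme, uniqueness, and the uniform bound on $\dt z_\e$.
\item For bounded ages and positive times, $\rho_\e$ converges strongly and $u_\e$
weakly in $L^2$. Large ages are controlled by the dissipation. Thus $\cL_\e$
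converges directly, weakly in $L^2$ (Proposition~\ref{prop.delay}).
\end{enumerate}

Several ingredients are borrowed. The Lyapunov functional for $\rho_\e$ is from
\cite{MO11} and the elongation variable is from \cite{MO15}. For the linear
problem, \cite{MO18} contains the dissipation inequality, the equation for the
weighted mean of the past positions, and the idea of bounding $\dt z_\e$ by the
dissipation. From \cite{Mi} we take the $L^1$ bound on the multiplier, its
absorption by one-dimensional interpolation, the estimate
$\cL_\e\cdot z_\e=O(\e)$ and the uniqueness argument for \eqref{eq.hmf}. Our scheme
is a variant of De Giorgi's minimizing movements \cite{AGS}. That quadratic growth
implies Lipschitz stability of minimizers is classical \cite{BS}, and the same
mechanism gives time regularity for rate-independent systems \cite{MT}. No result
of these works is assumed below.

Section~\ref{sec.hyp} collects the hypotheses. Section~\ref{sec.apriori} contains
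the stability inequality and the scheme. We let the time step tend to zero in
Section~\ref{sec.fixed}, and $\e$ in Section~\ref{sec.limit}.

\section{Notation and hypotheses}\label{sec.hyp}

We set $Q_T:=\om\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
scalar product and norm of $L^2(\om)$, and $\|\cdot\|_p$ for the norm of
$L^p(\om)$. Integrals in $a$ are over $\R_+$ unless stated otherwise, and the
variable $x$ is often omitted. Constants $C$ do not depend on $\e$, while
constants $C_\e$ may. Neither depends on the time step.

\begin{hypo}\label{hyp.rates}
For $\e\ge0$, the rates $\beta_\e(x,t)$ and $\zeta_\e(x,a,t)$ are Lipschitz, with
\[
0<\bmin\le\beta_\e\le\bmax,\qquad 0<\zmin\le\zeta_\e\le\zmax .
\]
Moreover $\beta_\e\to\beta_0$ and $\zeta_\e\to\zeta_0$ uniformly as $\e\to0$.
\end{hypo}

\begin{hypo}\label{hyp.rho}
The function $\rho_I\ge0$ is measurable, $\mu_I:=\int\rho_I\,da$ satisfies
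$0<\mu_I<1$ a.e.\ in $\om$, and $\int(1+a)^2\|\rho_I(\cdot,a)\|_\infty\,da<\infty$.
\end{hypo}

\begin{hypo}\label{hyp.past}
We have $z_p(t)\in\cA$ for all $t\le0$. There is $C_p\in L^2(\om)$ such that
$|z_p(x,t)-z_p(x,s)|\le C_p(x)|t-s|$ for a.e.\ $x$ and all $s,t\le0$.
\end{hypo}

These hypotheses hold throughout. They are those of \cite{Mi}, except that
$\rho_I$ need not be bounded or of bounded variation in age. We do not assume that
$\mu_I$ is bounded away from zero.

A \emph{path} is a measurable map $z:\om\times(-\infty,T]\to\R^d$ with $|z|=1$ and
$z=z_p$ for $t<0$. Given a path $z$, we denote by $\cE^z_t(w)$ the functional in
\eqref{eq.min} with $z$ in place of $z_\e$, and we set
\[
F^z(t):=\int\rho_\e(a,t)\,z(t-\e a)\,da,\qquad
\cD^z(t):=\frac12\int_\om\int\zeta_\e\rho_\e
\left|\frac{z(t)-z(t-\e a)}\e\right|^2da\,dx .
\]
Expanding the square gives
\begin{equation}\label{eq.linear}
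\cE^z_t(w)=\frac12\|\dx w\|^2+\frac1\e\int_\om\big(\mu_\e(t)-F^z(t)\cdot w\big)\,dx
\qquad\text{for }w\in\cA .
\end{equation}
For $\e\le1$ and every path $z$, Assumptions~\ref{hyp.past} give
\begin{equation}\label{eq.E}
\cE^z_0(z_p(0))\le E:=\frac12\|\dx z_p(0)\|^2
+\frac12\|C_p\|^2\int a^2\|\rho_I(\cdot,a)\|_\infty\,da .
\end{equation}
We fix once and for all an arbitrary constant $K\ge\max(1,2E)$.

\section{Minimizers and \emph{a priori} estimates: the time-discrete scheme}
\label{sec.apriori}

\subsection{Positivity of $\rho_\e$ and a balance law}

As usual, \eqref{eq.rho} is understood along characteristics. With
$b_\e:=\beta_\e(1-\mu_\e)$, this means
\begin{equation}\label{eq.char}
\rho_\e(a,t)=
\begin{cases}
b_\e(t-\e a)\exp\big(-\int_0^a\zeta_\e(a-s,t-\e s)\,ds\big),&\e a\le t,\\[2pt]
\rho_I(a-t/\e)\exp\big(-\int_0^{t/\e}\zeta_\e(a-s,t-\e s)\,ds\big),&\e a>t.
\end{cases}
\end{equation}

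\begin{lemma}\label{lem.rho}
Problem \eqref{eq.rho} has a unique solution with $b_\e$ bounded. For a.e.\ $x$ and
every bounded measurable function $g$ on $(-\infty,T]$, the integral on the left
below is Lipschitz in $t$, and
\begin{equation}\label{eq.balance}
\e\frac d{dt}\int\rho_\e(a,t)\,g(t-\e a)\,da
=b_\e(t)g(t)-\int\zeta_\e\rho_\e(a,t)\,g(t-\e a)\,da .
\end{equation}
Moreover $\rho_\e\ge0$, $\mu_\e<1$ and $0\le b_\e\le\bmax$. There are a bounded
function $m(x)$, positive a.e., and a constant $c_0>0$, both independent of $\e$,
such that
\begin{equation}\label{eq.lower}
\mu_\e(x,t)\ge m(x)\quad\text{for }t\ge0,\qquad
\mu_\e(x,t)\ge c_0\quad\text{for }t\ge\e .
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{eq.char} into $b_\e=\beta_\e(1-\mu_\e)$ gives a linear Volterra
equation of the second kind for $b_\e$, with bounded kernel and source. Picard
iteration gives its unique bounded solution.

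Let $k(s,t):=\rho_\e((t-s)/\e,t)$ for $s\le t$. By \eqref{eq.char},
$k(s,s)=b_\e(s)$ for $s\ge0$, and $\e\dt k=-\zeta_\e k$ for $t>\max(s,0)$. The
integral on the left of \eqref{eq.balance} equals
$\e^{-1}\int_{-\infty}^tk(s,t)g(s)\,ds$. Fubini's theorem therefore gives
\eqref{eq.balance} in integrated form.

For $g=1$ we get $\e\dt\mu_\e=\beta_\e(1-\mu_\e)-\int\zeta_\e\rho_\e\,da$. As long
as $\mu_\e<1$, we have $\rho_\e\ge0$, and so
$\e\dt(1-\mu_\e)\ge-\bmax(1-\mu_\e)$. Hence $\mu_\e$ never reaches $1$. With
$\gamma:=\bmin+\zmax$ we also have $\e\dt\mu_\e\ge\bmin-\gamma\mu_\e$, so that
\[
\mu_\e(t)\ge e^{-\gamma t/\e}\mu_I+(1-e^{-\gamma t/\e})\,\bmin/\gamma .
\]
Take $m:=\min(\mu_I,\bmin/\gamma)$ and $c_0:=(1-e^{-\gamma})\bmin/\gamma$.
\end{proof}

By \eqref{eq.balance}, $|\dt\mu_\e|$ and $|\dt F^z|$ are at most
$(\bmax+\zmax)/\e$ for every path $z$. Two paths agree at negative times, and
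$\rho_\e\le\bmax$ for $\e a\le t$. Hence, for all paths $z,\tilde z$ and all
$s,t\in[0,T]$,
\begin{equation}\label{eq.F}
\|F^{\tilde z}(s)-F^z(t)\|\le
C_\e\Big(|s-t|+\int_0^t\|\tilde z(\tau)-z(\tau)\|\,d\tau\Big).
\end{equation}

\subsection{Existence, uniqueness and stability of minimizers}

We use the following Ehrling-type inequality: for every $\delta>0$ there is
$C(\delta)$ such that
\begin{equation}\label{eq.ehrling}
\|v\|_\infty^2\le\delta\|\dx v\|^2+C(\delta)\int_\om m|v|^2dx
\qquad\text{for all }v\in H^1(\om).
\end{equation}
To prove it, cut $\om$ into finitely many intervals $I$ of length at most
$\delta/2$. For $x,y\in I$ we have $|v(x)|^2\le\delta\|\dx v\|^2+2|v(y)|^2$. Now
average over $y\in I$ with the weight $m$.

Define
\[
N_t(v):=\|\dx v\|^2+\frac1\e\int_\om\mu_\e(t)|v|^2dx .
\]
By \eqref{eq.lower} and \eqref{eq.ehrling} with $\delta=1/(2K)$, there is
$\e_0\in(0,1]$, depending only on $K$ and $m$, such that
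\begin{equation}\label{eq.coercive}
2K\|v\|_\infty^2\le N_t(v),\quad\text{and hence}\quad
\|v\|_{H^1}^2\le2N_t(v),
\end{equation}
for all $\e\le\e_0$ and $t\in[0,T]$. From now on, $0<\e\le\e_0$.

Let $z$ be a path. We call $w\in\cA$ a \emph{critical point} of $\cE_t^z$ with
multiplier $\lambda\in L^1(\om)$ if, for all $v\in H^1(\om;\R^d)$,
\begin{equation}\label{eq.crit}
d\cE^z_t(w)v+\int_\om\lambda\,w\cdot v\,dx=0,\quad\text{where}\quad
d\cE^z_t(w)v=(\dx w,\dx v)+\frac1\e\big(\mu_\e(t)w-F^z(t),v\big).
\end{equation}
For $w=z(t)$, this is the weak form of \eqref{eq.EL}.

\begin{lemma}\label{lem.crit}
The functional $\cE^z_t$ has a minimizer on $\cA$. Every minimizer $w$ is a critical
point, with
\begin{equation}\label{eq.lambda}
\lambda=-|\dx w|^2-\frac1{2\e}\int\rho_\e(a,t)|w-z(t-\e a)|^2da,
\qquad \|\lambda\|_1\le2\cE^z_t(w).
\end{equation}
\end{lemma}

\begin{proof}
The set $\cA$ is weakly closed in $H^1$, so the direct method applied to
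\eqref{eq.linear} gives a minimizer. Differentiating $\cE^z_t$ along
$(w+\tau v)/|w+\tau v|$ at $\tau=0$ gives
$d\cE^z_t(w)v=d\cE^z_t(w)[(w\cdot v)w]$. We have $w\cdot\dx w=0$, and unit vectors
$p,q$ satisfy
\begin{equation}\label{eq.sphere}
p\cdot(p-q)=\tfrac12|p-q|^2 .
\end{equation}
Thus the right-hand side equals $-\int_\om\lambda\,w\cdot v\,dx$ with $\lambda$ as in
\eqref{eq.lambda}. The bound on $\|\lambda\|_1$ follows by integration.
\end{proof}

The next proposition is the core of the proof.

\begin{proposition}\label{prop.stab}
Let $w$ be a critical point of $\cE^z_t$ with $\|\lambda\|_1\le K$; for instance, a
minimizer with $\cE^z_t(w)\le E$. Then
\begin{equation}\label{eq.growth}
\cE^z_t(\tilde w)-\cE^z_t(w)\ge\tfrac14N_t(\tilde w-w)
\qquad\text{for all }\tilde w\in\cA,
\end{equation}
so $w$ is the unique minimizer. If $\tilde w$ minimizes $\cE^{\tilde z}_s$ on $\cA$,
for some path $\tilde z$ and some $s\in[0,T]$, then
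\begin{align}
\e N_t(\tilde w-w)&\le4\big(F^{\tilde z}(s)-F^z(t),\,\tilde w-w\big),
\label{eq.stab}\\
\|\tilde w-w\|_{H^1}&\le
C_\e\Big(|s-t|+\int_0^t\|\tilde z(\tau)-z(\tau)\|\,d\tau\Big).\label{eq.lip}
\end{align}
\end{proposition}

\begin{proof}
Let $v:=\tilde w-w$. By \eqref{eq.sphere}, $w\cdot v=-|v|^2/2$. Since $\cE^z_t$ is a
quadratic functional on $H^1$, \eqref{eq.crit} gives the identity
\[
\cE^z_t(\tilde w)-\cE^z_t(w)=d\cE^z_t(w)v+\frac12N_t(v)
=\frac12\int_\om\lambda|v|^2dx+\frac12N_t(v).
\]
By \eqref{eq.coercive}, $\int_\om|\lambda||v|^2dx\le K\|v\|_\infty^2\le N_t(v)/2$.
This proves \eqref{eq.growth}.

Add $\cE^{\tilde z}_s(w)-\cE^{\tilde z}_s(\tilde w)\ge0$ to \eqref{eq.growth}. By
\eqref{eq.linear}, the four energies sum to $\e^{-1}(F^{\tilde z}(s)-F^z(t),v)$,
which gives \eqref{eq.stab}. Finally, \eqref{eq.stab} and \eqref{eq.coercive} give
$\|v\|_{H^1}\le8\e^{-1}\|F^{\tilde z}(s)-F^z(t)\|$, and \eqref{eq.lip} follows from
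\eqref{eq.F}.
\end{proof}

\subsection{The scheme and its energy estimate}

Let $h=T/n$ with $n\ge1$ an integer, and $t_k:=kh$. We build a path $z^h$ by
induction on $k=0,\dots,n$. The functional $\cE^{z^h}_{t_k}$ involves $z^h$ only at
times before $t_k$. We choose a minimizer $Z^k\in\cA$ of this functional and set
$z^h(t):=Z^k$ for $t\in[t_k,t_{k+1})\cap[0,T]$.

\begin{lemma}\label{lem.nrj}
The path $z=z^h$ satisfies
\begin{equation}\label{eq.nrj}
\cE^z_t(z(t))+\int_0^t\cD^z(\tau)\,d\tau\le E\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq.balance} to $g=|Z^k-z|^2$, which vanishes on $[t_k,t_{k+1})$, and
integrate over $\om$. This gives $\frac d{dt}\cE^z_t(Z^k)=-\cD^z(t)$ on that
interval, so the left-hand side of \eqref{eq.nrj} is constant there. It cannot jump
upwards at $t_{k+1}$, because
$\cE^z_{t_{k+1}}(Z^{k+1})\le\cE^z_{t_{k+1}}(Z^k)$. At $t=0$ it is at most
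$\cE^z_0(z_p(0))\le E$.
\end{proof}

\section{Convergence of the scheme for fixed $\e$}\label{sec.fixed}

\begin{theorem}\label{thm.eps}
Let $0<\e\le\e_0$. There is a path $z_\e$, Lipschitz from $[0,T]$ to $H^1(\om)$,
which satisfies \eqref{eq.nrj} and solves \eqref{eq.min} for every $t\in[0,T]$. It
solves \eqref{eq.EL} weakly for every $t\in[0,T]$, with
\begin{equation}\label{eq.lambdaeps}
\lambda_\e=-|\dx z_\e|^2-\frac\e2\int\rho_\e|u_\e|^2da,\qquad
\|\lambda_\e(t)\|_1\le2E .
\end{equation}
If a path solves \eqref{eq.min} for a.e.\ $t$, or solves \eqref{eq.EL} weakly for
a.e.\ $t$ with $\|\lambda(t)\|_1\le K$, then it equals $z_\e$ almost everywhere.
\end{theorem}

\begin{proof}
Let $t^h:=h\lfloor t/h\rfloor$. Then $z^h(t)$ minimizes $\cE^{z^h}_{t^h}$, with energy
at most $E$. For two steps $h,h'$, \eqref{eq.lip} and \eqref{eq.F} give
\[
\|z^h(t)-z^{h'}(t)\|_{H^1}\le
C_\e\Big(h+h'+\int_0^t\|z^h(\tau)-z^{h'}(\tau)\|\,d\tau\Big).
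\]
Here we used $|t^h-t^{h'}|\le h+h'$ and $t^h\le t$. By Gronwall's lemma, $z^h(t)$
converges in $H^1$, uniformly in $t\in[0,T]$, to some $z_\e(t)\in\cA$.

We have $\mu_\e(t^h)\to\mu_\e(t)$ and, by \eqref{eq.F},
$F^{z^h}(t^h)\to F^{z_\e}(t)$ in $L^2(\om)$. In view of \eqref{eq.linear},
minimality passes to the limit. So does \eqref{eq.nrj}, since $z^h\to z_\e$
uniformly and $\mu_\e\le1$. Lemma~\ref{lem.crit} gives \eqref{eq.EL} and
\eqref{eq.lambdaeps}. Estimate \eqref{eq.lip} with $\tilde z=z=z_\e$ gives the
Lipschitz continuity.

Let $\tilde z$ be another solution. In either case it is a minimizer for a.e.\ $t$,
by \eqref{eq.growth}. Then \eqref{eq.lip} with $s=t$ gives
$\|\tilde z(t)-z_\e(t)\|\le C_\e\int_0^t\|\tilde z-z_\e\|\,d\tau$ for a.e.\ $t$.
Gronwall's lemma concludes the proof.
\end{proof}

\begin{remark}
Since $K$ is arbitrary, this is uniqueness, for small $\e$, among solutions whose
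multipliers are bounded in $L^\infty_tL^1_x$ uniformly in $\e$. That is the class
used in \cite[Section~4]{Mi}, where $\e$ is also taken small. Some restriction of
this kind is necessary. If $z_p\equiv p$ is a constant unit vector, the path equal
to $-p$ for $t\ge0$ also solves \eqref{eq.EL}, with
$\lambda=-\frac2\e\int_{t/\e}^\infty\rho_\e\,da$.
\end{remark}

The stability inequality also gives the bound on the velocity.

\begin{proposition}\label{prop.velocity}
For $0<\e\le\e_0$,
\begin{equation}\label{eq.velocity}
\int_{Q_T}\big(\mu_\e|\dt z_\e|^2+\e|\dx\dt z_\e|^2\big)\,dx\,dt\le32\,\zmax E .
\end{equation}
\end{proposition}

\begin{proof}
Write $z=z_\e$. The maps $z:[0,T]\to H^1$ and $F^z:[0,T]\to L^2$ are Lipschitz,
hence differentiable for a.e.\ $t$. At such a time, divide \eqref{eq.stab}, with
$\tilde z=z$, by $(s-t)^2$ and let $s\to t$:
\[
X(t):=\e N_t(\dt z)\le4(\dt F^z,\dt z).
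\]
By \eqref{eq.balance} with $g=z$ and with $g=1$,
\[
\dt F^z=(\dt\mu_\e)\,z+\int\zeta_\e\rho_\e u_\e\,da .
\]
The first term is orthogonal to $\dt z$, because $|z|=1$. The Cauchy--Schwarz
inequality now gives
\[
X\le4\,(2\cD^z)^{1/2}\Big(\zmax\int_\om\mu_\e|\dt z|^2dx\Big)^{1/2}
\le4\,(2\zmax\cD^zX)^{1/2}.
\]
Thus $X\le32\zmax\cD^z$. Integrate in time and use \eqref{eq.nrj}.
\end{proof}

\section{Convergence as $\e$ tends to zero}\label{sec.limit}

\subsection{The bond density}

The solution of \eqref{eq.rho0} is
\[
\rho_0=b_0S,\qquad S(x,a,t):=\exp\Big(-\int_0^a\zeta_0(x,s,t)\,ds\Big),\qquad
b_0:=\frac{\beta_0}{1+\beta_0\int S\,da}.
\]
Hence $0\le\rho_0\le\bmax e^{-\zmin a}$, $\mu_0<1$ and
$|\dt\rho_0|\le C(1+a)e^{-\zmin a}$. The friction $\mu_{1,0}$ is bounded above and
below by positive constants, and $|\dt\mu_{1,0}|\le C$. The following result is due
to Mili\v si\'c and Oelz \cite{MO11,MO18}. We include their argument for
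completeness.

\begin{theorem}\label{thm.rho}
As $\e\to0$,
$\displaystyle\int_0^T\!\!\int(1+a)\|\rho_\e(\cdot,a,t)-\rho_0(\cdot,a,t)\|_\infty\,da\,dt\to0$.
\end{theorem}

\begin{proof}
Fix $x$, and let $r:=\rho_\e-\rho_0$ and $\bar r:=\int r\,da$. Then
\[
(\e\dt+\da+\zeta_\e)r=R:=-\e\dt\rho_0-(\zeta_\e-\zeta_0)\rho_0,\qquad
r(0,t)=-\beta_\e\bar r+M,
\]
where $M:=(\beta_\e-\beta_0)(1-\mu_0)$. The quantity
$\eta_\e:=\sup_{x,t}(|M|+\int|R|\,da)$ tends to zero. Let
$H:=\int|r|\,da+|\bar r|$ and $\sigma:=\operatorname{sign}\bar r$. Integrating the
equations for $r$ and $|r|$ along characteristics, as for \eqref{eq.balance}, we get
\[
\e H'\le|r(0,t)|+\sigma r(0,t)-\int\zeta_\e\,(|r|+\sigma r)\,da+2\int|R|\,da
\le-\zmin H+2\eta_\e .
\]
Indeed $|r(0,t)|+\sigma r(0,t)\le2|M|$, and $|r|+\sigma r$ is nonnegative with
integral $H$. Thus $|\bar r|\le H\le3e^{-\zmin t/\e}+2\eta_\e/\zmin$. It follows that
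$b_\e\to b_0$ uniformly on $\om\times[\tau,T]$ for each $\tau>0$.

By \eqref{eq.char}, $\|\rho_\e-\rho_0\|_\infty\to0$ for each $a\ge0$ and $t>0$. On
$\{\e a\le t\}$ we have $\rho_\e\le\bmax e^{-\zmin a}$. By dominated convergence,
$\rho_\e\mathbf 1_{\{\e a\le t\}}\to\rho_0$ in the stated norm. The remaining part of
$\rho_\e$ has norm at most
\[
\e\int_0^\infty\!\!\int(1+a+s)\,e^{-\zmin s}\|\rho_I(\cdot,a)\|_\infty\,da\,ds\le C\e .
\qedhere
\]
\end{proof}

\subsection{The position}

The energy inequality \eqref{eq.nrj}, the bound
$|\cL_\e|^2\le\int\rho_\e|u_\e|^2da$, and \eqref{eq.velocity} combined with
\eqref{eq.lower} give
\begin{equation}\label{eq.bounds}
\sup_{t\in[0,T]}\|\dx z_\e(t)\|^2+\int_{Q_T}\!\int\rho_\e|u_\e|^2
+\int_{Q_T}\big(|\cL_\e|^2+m|\dt z_\e|^2\big)+\int_\e^T\|\dt z_\e\|^2dt\le C .
\end{equation}

\begin{lemma}\label{lem.compact}
Every sequence $\e\to0$ has a subsequence along which $z_\e$ converges uniformly on
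$\overline{Q_T}$. The limit $z_0$ belongs to
\[
V:=H^1(0,T;L^2(\om))\cap L^\infty(0,T;H^1(\om)),
\]
and satisfies $|z_0|=1$ and $z_0(0)=z_p(0)$.
\end{lemma}

\begin{proof}
By \eqref{eq.bounds} and \eqref{eq.ehrling}, for every $\delta>0$,
\[
|z_\e(x,t)-z_\e(y,t)|^2\le C|x-y|,\qquad
\|z_\e(t)-z_\e(s)\|_\infty^2\le C\big(\delta+C(\delta)|t-s|\big).
\]
So the Arzel\`a--Ascoli theorem applies. The first and last terms of
\eqref{eq.bounds} show that $z_0\in V$. Finally, \eqref{eq.growth} at $t=0$ with
$\tilde w=z_p(0)$ gives $\int_\om\mu_I|z_\e(0)-z_p(0)|^2dx\le4\e E$. Since $\mu_I>0$
a.e., $z_0(0)=z_p(0)$.
\end{proof}

\begin{proposition}\label{prop.delay}
Along this subsequence, $\cL_\e\rightharpoonup\mu_{1,0}\,\dt z_0$ weakly in
$L^2(Q_T)$.
\end{proposition}

\begin{proof}
Since $\cL_\e$ is bounded in $L^2(Q_T)$, it suffices to test with
$\varphi\in C_c^\infty(Q_T;\R^d)$. Choose $\tau>0$ such that $\varphi=0$ for
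$t\le\tau$. Fix $A>0$ and let $G:=\om\times(0,A)\times(\tau,T)$.

If $\e(A+1)\le\tau$, then on $G$ we have $u_\e=\int_0^a\dt z_\e(t-\e s)\,ds$, and
only times larger than $\e$ occur. By \eqref{eq.bounds}, $u_\e$ is bounded in
$L^2(G)$. For $\psi\in C_c^\infty(G;\R^d)$ and small $\e$,
\[
\int_Gu_\e\cdot\psi=\int_{Q_T}\int_0^Az_\e(x,t)\cdot
\frac{\psi(x,a,t)-\psi(x,a,t+\e a)}\e\longrightarrow-\int_Ga\,z_0\cdot\dt\psi .
\]
Hence $u_\e\rightharpoonup a\,\dt z_0$ weakly in $L^2(G)$. On $G$ we also have
$0\le\rho_\e\le\bmax$, so Theorem~\ref{thm.rho} gives $\rho_\e\to\rho_0$ strongly in
$L^2(G)$. Therefore
\[
\int_{Q_T}\int_0^A\rho_\e\,u_\e\cdot\varphi\longrightarrow
\int_{Q_T}\int_0^Aa\rho_0\,\dt z_0\cdot\varphi .
\]
For large ages, the Cauchy--Schwarz inequality, \eqref{eq.bounds} and
Theorem~\ref{thm.rho} give
\[
\limsup_{\e\to0}\Big|\int_{Q_T}\int_A^\infty\rho_\e\,u_\e\cdot\varphi\Big|
\le C\sup|\varphi|\,\Big(\int_{Q_T}\int_A^\infty\rho_0\Big)^{1/2}.
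\]
We conclude by letting $A\to\infty$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm.main}
Under Assumptions~\ref{hyp.rates}, \ref{hyp.rho} and \ref{hyp.past}, there is a
unique $z_0\in V$ with $|z_0|=1$ and $z_0(0)=z_p(0)$ such that
\begin{equation}\label{eq.weak}
\int_{Q_T}\big(\mu_{1,0}\,\dt z_0\cdot\varphi+\dx z_0\cdot\dx\varphi
-|\dx z_0|^2z_0\cdot\varphi\big)\,dx\,dt=0\qquad\text{for all }\varphi\in V .
\end{equation}
As $\e\to0$, $z_\e\to z_0$ in $C(\overline{Q_T})$ and in $L^2(0,T;H^1(\om))$.
Moreover $z_0\in C([0,T];H^1(\om))$.
\end{theorem}

\begin{proof}
\emph{Passage to the limit.} Take a subsequence as in Lemma~\ref{lem.compact}.
Testing \eqref{eq.EL} with $z_\e-z_0$ gives
\[
\Big|\int_{Q_T}\dx z_\e\cdot\dx(z_\e-z_0)\Big|
\le\big(\|\cL_\e\|_{L^1(Q_T)}+2ET\big)\sup_{Q_T}|z_\e-z_0|\longrightarrow0 .
\]
As $\dx z_\e\rightharpoonup\dx z_0$ weakly in $L^2(Q_T)$, this convergence is
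therefore strong. By \eqref{eq.lambdaeps} and \eqref{eq.bounds},
$\lambda_\e\to-|\dx z_0|^2$ in $L^1(Q_T)$. Now test \eqref{eq.EL} with
$\varphi\in V\subset L^\infty(Q_T)$. With Proposition~\ref{prop.delay}, every term
converges, and we obtain \eqref{eq.weak}.

\emph{Uniqueness.} Let $z^1,z^2$ be two solutions and $v:=z^1-z^2$. Test functions
of product form show that each equation holds for a.e.\ $t$ against every element of
$H^1(\om)$. Subtract the equations, test with $v(t)$, and use \eqref{eq.sphere} and
\eqref{eq.ehrling}:
\[
(\mu_{1,0}\dt v,v)+\|\dx v\|^2
=\frac12\int_\om\big(|\dx z^1|^2+|\dx z^2|^2\big)|v|^2dx
\le C\|v\|_\infty^2\le\|\dx v\|^2+C\|v\|^2 .
\]
By the bounds on $\mu_{1,0}$, the function $y:=\int_\om\mu_{1,0}|v|^2dx$ satisfies
$y'\le Cy$ and $y(0)=0$. Hence $v=0$. In particular the whole family $z_\e$
converges.

\emph{Regularity.} For a.e.\ $t$ we have
$\partial_{xx}z_0=\mu_{1,0}\dt z_0-|\dx z_0|^2z_0\in L^1(\om)$, with $\dx z_0=0$ on
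$\partial\om$. Thus
$\|\dx z_0\|_\infty\le\|\partial_{xx}z_0\|_1\le C(1+\|\dt z_0\|)$, and then
\[
\|\partial_{xx}z_0\|\le C\|\dt z_0\|+\|\dx z_0\|_\infty\|\dx z_0\|
\le C(1+\|\dt z_0\|).
\]
So $z_0\in L^2(0,T;H^2(\om))\cap H^1(0,T;L^2(\om))$, and this space embeds in
$C([0,T];H^1(\om))$ \cite[Chapter~1, Theorem~3.1]{LM}.
\end{proof}

\end{document}
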